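\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\halmos}{\rule{1ex}{1.4ex}}
\def \qed {\nopagebreak{\hspace*{\fill}$\halmos$\medskip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Mi}{{\cal M}}
\newcommand{\Fi}{{\cal F}}
\newcommand{\Ei}{{\cal E}}
\newcommand{\Gi}{{\cal G}}
\newcommand{\Hi}{{\cal H}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\asto}[1]{\underset{{#1}\to\infty}{\longrightarrow}}
\numberwithin{equation}{section}
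\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Sharp Conditions for the Convergence of\\ One-dimensional Voter Model Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the voter model on $\Z$ started from a half-line of 1's next to a half-line of 0's. For a centered kernel, the rescaled configuration is known to converge, as a measure-valued process, to a sharp Brownian interface if the variance is finite. The boundaries of the interface are known to converge in path space if a moment of order larger than three is finite. We replace both assumptions by necessary and sufficient conditions. The measure-valued convergence holds on some time scale if and only if the kernel is in the domain of attraction of the normal law. The boundaries converge if and only if the tail of the kernel is $o(x^{-3})$. More generally, we determine how many outlying voters must be ignored for the boundaries to converge, and in the critical case we find the law of their largest excursion. We also show that the interface size is tight only if the variance is finite.
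\end{abstract}

\section{Introduction}

Let $p(\cdot)$ be the step distribution of an irreducible random walk on $\Z$. In the voter model $(\eta_t)_{t\geq 0}$ with kernel $p(\cdot)$, each site $x\in\Z$ holds an opinion $\eta_t(x)\in\{0,1\}$ and copies the opinion of site $y$ at rate $p(y-x)$; see \cite{L85} for background. We always start from the Heaviside configuration $\eta_0(x)=1_{\{x\leq 0\}}$. The two opinions then mix in an {\em interface} with boundaries
$$
l_t:=\inf\{x:\eta_t(x)=0\}\qquad\mbox{and}\qquad r_t:=\sup\{x:\eta_t(x)=1\}.
$$
We write $X$ for the displacement of an opinion when it is copied, so that $\P(X=z)=p(-z)$.

Cox and Durrett \cite{CD95} proved that $\{r_t-l_t\}_{t\geq0}$ is tight if $\E|X|^3<\infty$. Belhaouari, Mountford and Valle \cite{BMV07} weakened the assumption to $\E X^2<\infty$ (see also \cite{SS08}), and showed that tightness fails if some moment of order less than two is infinite.

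When $\E X=0$, the interface moves like a Brownian motion. Newman, Ravishankar and Sun \cite{NRS05} proved that the diffusively rescaled boundaries converge in path space if $\E|X|^5<\infty$. Belhaouari, Mountford, Sun and Valle \cite{BMSV06} reduced this to a moment of some order larger than three. They also showed that long jumps destroy the convergence if a moment of order less than three is infinite. To get around these jumps, Athreya and Sun \cite{AS11} considered the measures
\be\label{mu}
\mu^N_t:=\frac1N\sum_{x\in\Z}\eta_{t\,t_N}(x)\,\delta_{x/N},
\ee
with $t_N=N^2$, in the space $\Mi(\R)$ of Radon measures with the vague topology. Assuming $\sigma^2:=\E X^2<\infty$, they proved that $\mu^N$ converges weakly in the Skorohod space $D([0,\infty),\Mi(\R))$ to $(1_{\{x<\sigma B_t\}}{\rm d}x)_{t\geq0}$, where $B$ is a standard Brownian motion. Sun, Swart and Yu \cite{SSY21} extended this to weakly biased voter models, again with finite variance.

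In this paper we find the exact range of validity of these results for the unbiased model. For $y\in\R$, let
$$
F_t(y):=\sum_{x>y}\eta_t(x),\qquad G_t(y):=\sum_{x\leq y}(1-\eta_t(x)),\qquad M_t:=F_t(0)-G_t(0).
$$
These are finite when $\E|X|<\infty$. Up to a shift by $1/2$, $M_t$ is the {\em weighted midpoint} of \cite{SSY21}. For $L>0$, put
$$
\phi(L):=\frac{L^2}{\E[X^2\wedge L^2]}\qquad\mbox{and}\qquad \Psi(L):=\E(X-L)^+ .
$$
Our basic assumption is that $X$ is centered and in the domain of attraction of the normal law:
\begin{enumerate}
\item[{\bf (H)}] $\E X=0$, and $\phi(x)\P(|X|>x)\to0$ as $x\to\infty$.
\end{enumerate}

Our first result identifies all kernels that produce a sharp random interface.

\begin{theorem}\label{T:measure}
\begin{enumerate}
\item Assume {\bf (H)} and let $t_N=\phi(N)$. Then $(\mu^N_t)_{t\geq0}$ converges weakly in $D([0,\infty),\Mi(\R))$ to $(1_{\{x<B_t\}}{\rm d}x)_{t\geq0}$. Moreover, $(M_{t\phi(N)}/N)_{t\geq0}$ converges weakly in $D([0,\infty),\R)$ to $B$, and for every $T>0$,
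\be\label{L1}
\sup_{t\leq T\phi(N)}\frac1N\sum_{x\in\Z}\big|\eta_t(x)-1_{\{x\leq M_t\}}\big|\asto{N}0\quad\mbox{in probability}.
\ee
\item Conversely, suppose that for some sequence $(t_N)$, $\mu^N_1$ converges weakly to $1_{\{x<V\}}{\rm d}x$, where $V$ is a non-constant real random variable. Then {\bf (H)} holds, and $t_N/\phi(N)$ has a limit in $(0,\infty)$.
\end{enumerate}
\end{theorem}

If the variance is finite, then $\phi(N)\sim N^2/\sigma^2$, and (i) contains the theorem of \cite{AS11}. A symmetric kernel with $p(x)\sim c|x|^{-3}$ is a new example, with $\phi(N)\sim N^2/(2c\log N)$.

Theorem \ref{T:measure} allows $o(N)$ voters to be far on the wrong side of the interface. Our main result determines their true number. Let $r^{(k)}_t$ be the position of the $k$-th 1 from the right, so that $r_t^{(1)}=r_t$.

\begin{theorem}\label{T:k}
Assume {\bf (H)}, and let $k_N=o(N)$ be a nondecreasing sequence of positive integers. Then $(r^{(k_N)}_{t\phi(N)}/N)_{t\geq0}$ converges weakly in $D([0,\infty),\R)$ to $B$ if and only if
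\be\label{cond}
\phi(N)\Psi(N)=o(k_N).
\ee
In that case, $\sup_{t\leq T\phi(N)}|r^{(k_N)}_t-M_t|/N\to0$ in probability for every $T>0$.
\end{theorem}

By reflection, the same holds for the $k_N$-th 0 from the left, with $-X$ in place of $X$. Under {\bf (H)} we have $\phi(N)\Psi(N)=o(N)$, so some $k_N=o(N)$ always satisfies (\ref{cond}). If $\E|X|^\alpha<\infty$ with $2<\alpha\leq3$, then $k_N=\lceil N^{3-\alpha}\rceil$ does. The choice $k_N=1$ closes the gap left in \cite{BMSV06}.

\begin{corollary}\label{C:three}
Assume {\bf (H)}. Then $(l_{t\phi(N)}/N,\,r_{t\phi(N)}/N)_{t\geq0}$ converges weakly in $D([0,\infty),\R)^2$ to $(B_t,B_t)_{t\geq0}$ if and only if
$$
\lim_{x\to\infty}x^3\,\P(|X|>x)=0 .
$$
In particular, mean zero and a finite third moment suffice.
\end{corollary}

At the threshold in (\ref{cond}), the failure of convergence can be described exactly.

\begin{theorem}\label{T:crit}
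In the setting of Theorem \ref{T:k}, assume that $\phi(N)\Psi(N)=O(k_N)$. Then for all $a,T>0$,
$$
\P\Big(\sup_{t\leq T\phi(N)}\big(r^{(k_N)}_t-M_t\big)\leq aN\Big)-\exp\Big(-\frac{T\phi(N)\Psi(aN)}{k_N}\Big)\asto{N}0 .
$$
\end{theorem}

For example, suppose that $X$ is centered with finite variance and $\P(X>x)\sim cx^{-\alpha}$. If $\alpha=3$, then $\sup_{t\leq TN^2}(r_t-M_t)/N$ has the limiting distribution function $a\mapsto\exp(-cT/(2a^2))$. If $2<\alpha<3$, then $N^{\alpha-3}\sup_{t\leq TN^2}F_t(M_t+aN)$ has the limiting distribution function $y\mapsto\exp(-cTa^{1-\alpha}/((\alpha-1)y))$.

Our last result settles the case left open in \cite{BMV07}. It also shows that the interface size is not tight for any of the new kernels in Theorem \ref{T:measure}.

\begin{theorem}\label{T:size}
The family $\{r_t-l_t\}_{t\geq0}$ is tight if and only if $\E X^2<\infty$.
\end{theorem}

These questions have counterparts for the dual coalescing random walks. Path level tightness of the boundaries is equivalent to tightness of the walks in the Brownian web topology (see \cite{BMSV06} and \cite[Section 1.3]{SSY21}), so Corollary \ref{C:three} also bears on that problem, which we do not pursue here. Berestycki, Garban and Sen \cite{BGS15} proved an invariance principle for the walks under finite variance in a different topology. For branching-coalescing walks, see \cite{SSY24}.

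Several of our tools come from earlier work. Counting inversions goes back to \cite{CD95}, and the weighted midpoint to \cite{SSY21}. Long jumps were identified as the obstruction to convergence in \cite{NRS05,BMSV06}, and the necessity part of Corollary \ref{C:three} is essentially their observation. The proof in \cite{BMSV06} is a multiscale argument for the dual walks. Ours is instead an iteration on the number of misplaced voters, modeled on De Giorgi's method in regularity theory.

\section{Proofs}

After collecting some estimates in Section \ref{S:est}, we prove Theorem \ref{T:measure} in Section \ref{S:measure}. It is the starting point for an upper bound (Section \ref{S:upper}) and a lower bound (Section \ref{S:lower}) on the number of misplaced voters. These give Theorems \ref{T:k} and \ref{T:crit} in Section \ref{S:bdry}. Theorem \ref{T:size} is proved in Section \ref{S:size}. The letters $c,C$ denote positive constants that may change from line to line.

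\subsection{Duality and random walk estimates}\label{S:est}

We use the graphical construction \cite{L85}. For each pair $(y,x)$, arrows from $y$ to $x$ arrive at rate $\P(X=x-y)$, and at each such arrow $x$ copies $y$. Let $(\Fi_t)$ be the filtration of the arrows. Following arrows backwards from $(x,t)$ gives its {\em ancestral line} $(A^{x,t}_s)_{0\leq s\leq t}$, with $\eta_t(x)=\eta_s(A^{x,t}_s)$. We call $(x,t)$ a {\em descendant} of $(A^{x,t}_s,s)$. Let $\xi^I_t$ be the set of time $t$ descendants of $I\times\{0\}$, and let $\xi_t:=\xi_t^{\{0\}}$.

Let $S$ be the rate one random walk from $0$ with steps distributed as $X$, and let $\bar S_t:=\sup_{s\leq t}S_s$. Then $(A^{x,t}_s-A^{x,t}_0)_{s\leq t}$ has the law of $(S_s)_{s\leq t}$. Hence for every $y\in\Z$ and every nonnegative path functional $\Phi$,
\be\label{many}
\E\Big[\sum_{x\in\Z}1_{\{A^{x,t}_0=y\}}\Phi(A^{x,t})\Big]=\E\,\Phi\big((y+S_s)_{s\leq t}\big).
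\ee
In particular, $\E|\xi_t|=1$. Read backwards in time, the difference of two ancestral lines is the symmetric random walk $W$ with jump rates $p(z)+p(-z)$, stopped at $\tau:=\inf\{s:W_s=0\}$. We write $\P_z,\E_z$ when $W_0=z$.

The total flip rate at time $t$ is at most $\E|X|+2|\{x:\eta_t(x)\neq\eta_0(x)\}|$, which has mean $\E|X|+2\E|S_t|$. So if $\E|X|<\infty$, only finitely many flips occur in bounded time.

\begin{lemma}\label{L:max}
For $I,\Gamma\subset\Z$, let $Z_t$ be the number of sites $x$ such that $A^{x,t}$ starts in $I$ and visits $\Gamma$. Then for all $s,m>0$,
$$
\P\Big(\sup_{t\leq s}Z_t\geq m\Big)\leq\frac1m\sum_{y\in I}\P(y+S_u\in\Gamma\mbox{ for some }u\leq s).
$$
\end{lemma}

\noindent{\bf Proof.} By (\ref{many}) the sum equals $\E Z_s$, which we may assume finite. All descendants of a counted site are counted, and $\E|\xi_t|=1$, so $Z$ is a submartingale. A counted site remains counted until it next receives an arrow, so the supremum may be restricted to rational times and $s$. Now apply Doob's inequality. \qed

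By the Markov property, the lemma also applies from a later time $u$, with $\Fi_u$-measurable sets $I$ and $\Gamma$. For half-lines we will use that, for $b\in\R$ and $d\geq0$,
\be\label{half}
\sum_{y\in\Z,\,y\leq b}\P(y+\bar S_s>b+d)\leq\E(\bar S_s-d+1)^+ .
\ee

From now on we assume {\bf (H)}, except in the proofs of Theorem \ref{T:measure}(ii) and Theorem \ref{T:size}. It is classical that $\E[X^2\wedge L^2]$ is then slowly varying, and that $(S_{t\phi(L)}/L)_{t\geq0}$ converges weakly to $B$ as $L\to\infty$; see \cite[Section XVII.5]{F71} and \cite[Chapter 15]{K02}. The function $\phi$ is nondecreasing, and Potter's bound for slowly varying functions gives
\be\label{potter}
c\,(L'/L)^{3/2}\leq\phi(L')/\phi(L)\leq(L'/L)^2\qquad\mbox{for }1/4\leq L\leq L'.
\ee
Since $\P(|X|>x)\leq1/\phi(x)$, it follows that $\E[|X|;|X|>h]\leq Ch/\phi(h)$ for $h\geq1$. Write $S$ as the compensated sum of its jumps of size at most $h$ plus the compensated sum of the others. Doob's $L^2$ and $L^1$ inequalities then give a constant $C_0\geq1$ such that
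\be\label{pruitt}
\P\Big(\sup_{u\leq s}|S_u|\geq h\Big)\leq\frac{C_0s}{\phi(h)}\qquad\mbox{for }s>0,\ h\geq1.
\ee
By (\ref{potter}) and (\ref{pruitt}), the variables $\sup_{u\leq T\phi(N)}|S_u|/N$ are uniformly integrable for each $T$.

The next bound is of Fuk--Nagaev type, and is proved by Hoffmann-J{\o}rgensen's argument.

\begin{lemma}\label{L:FN}
If $b>0$, $h\geq1$ and $q:=C_0s/\phi(h)\leq1/2$, then
$$
\E(\bar S_s-b-18h)^+\leq s\Psi(b)+2qs\Psi(h/2)+4hq^9 .
$$
\end{lemma}

\noindent{\bf Proof.} Write $S=S'+S''$, where $S''$ is the sum of the upward jumps larger than $h$. Since $S'\leq S$, we have $\P(\bar S'_s\geq h)\leq q$. When $S'$ first enters $[h,\infty)$, it is below $2h$. The strong Markov property thus gives $\P(\bar S'_s\geq2ih)\leq q^i$ for $i\in\N$, and hence $\E(\bar S'_s-18h)^+\leq4hq^9$. Distinguishing whether $S''$ makes one jump or more than one, we get
$$
\E(S''_s-b)^+\leq s\Psi(b)+s\E[X;X>h]\cdot s\P(X>h)\leq s\Psi(b)+2qs\Psi(h/2).
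$$
Finally, $\bar S_s\leq\bar S'_s+S''_s$. \qed

Define
$$
K_N:=\sup_{\sqrt N\leq L\leq N}\phi(L)\Psi(L).
$$
Taking $b=h=d/19$ in Lemma \ref{L:FN}, we find $c_0>0$ such that
\be\label{FN}
\E(\bar S_s-d)^+\leq\frac{Cs}{\phi(d)}\Big(K_N+N\Big(\frac{s}{\phi(d)}\Big)^8\Big)\qquad\mbox{if }38\sqrt N\leq d\leq N,\ s\leq c_0\phi(d).
\ee

\begin{lemma}\label{L:two}
\begin{enumerate}
\item $\P_z(\tau>\phi(L))\leq C(|z|/L)^{1/4}$ for all $z\in\Z$ and $L\geq1$.
\item $\max_{0\leq z\leq RN}\E_z[(W_{T\phi(N)\wedge\tau})^-]=o(N)$ for all $R,T>0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Let $\psi(\theta):=2\E[1-\cos\theta X]$ be the characteristic exponent of $W$, and put
$$
g_L(u):=\frac{1_{\{|u|\leq\pi L\}}}{1+\phi(L)\psi(u/L)}.
$$
By the central limit theorem, $\phi(L)\psi(u/L)\to u^2$ as $L\to\infty$. By irreducibility, the continuous function $\psi$ is positive on $(0,\pi]$. Together these give $\psi(\theta)\geq c/\phi(1/\theta)$ on $(0,\pi]$. By (\ref{potter}), $g_L(u)\leq C/(1+|u|^{3/2})$ for all $L\geq1$. Also $g_L\geq1/5$ on $[-1,1]$, because $1-\cos x\leq2(x^2\wedge1)$.

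Let ${\bf e}$ be an independent exponential time with mean $\phi(L)$. The strong Markov property and Fourier inversion give
\be\label{green}
\P_z(\tau\leq{\bf e})=\frac{\P_z(W_{\bf e}=0)}{\P_0(W_{\bf e}=0)}=\frac{\int\cos(uz/L)g_L(u)\,{\rm d}u}{\int g_L(u)\,{\rm d}u}.
\ee
As $1-\cos x\leq2|x|^{1/4}$, we get $\P_z(\tau>{\bf e})\leq C(|z|/L)^{1/4}$, which implies (i).

For (ii), let $L=N$. By passing to subsequences, we may assume that $z/N\to a\in[0,R]$. Dominated convergence in (\ref{green}) gives $\P_z(\tau\leq{\bf e})\to e^{-a}$. Under $\P_0$, the variables $W_{\bf e}/N$ converge to the law with density $e^{-|x|}/2$, and they are uniformly integrable by (\ref{potter}) and (\ref{pruitt}). Therefore
$$
\frac1N\E_z[(W_{{\bf e}\wedge\tau})^-]=\frac1N\E_z[W_{\bf e}^-]-\frac1N\P_z(\tau\leq{\bf e})\,\E_0[W_{\bf e}^-]\asto{N}\frac{e^{-a}}2-\frac{e^{-a}}2=0.
$$
Since $W_{t\wedge\tau}$ is a martingale, $\E_z[(W_{t\wedge\tau})^-]$ is nondecreasing in $t$. Its value at $t=T\phi(N)$ is thus at most $e^T\E_z[(W_{{\bf e}\wedge\tau})^-]$. \qed

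Although $\E|\xi_t|=1$, this mean is carried by rare large families, as the next lemma shows.

\begin{lemma}\label{L:fam}
\begin{enumerate}
\item $\E\big[|\xi^I_{\phi(L)}|\wedge m\big]\leq C|I|(m/L)^{1/4}$ for all finite $I\subset\Z$ and $m,L\geq1$.
\item For $k\in\N$, let $\zeta_k:=\inf\{t:|\xi_t|\in\{0,k\}\}$. Then $\E\zeta_k\leq C\phi(k)/k$ and $\P(|\xi_{\zeta_k}|=k)=1/k$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} (i) By subadditivity and rounding, we may take $I=\{0\}$ and $m\in\N$. Let $t=\phi(L)$. If $x$ is one of the $|\xi_t|\wedge m$ rightmost points of $\xi_t$, then $x+z\notin\xi_t$ for at least $m$ values of $z\in\{1,\ldots,2m\}$. By translation invariance,
$$
m\,\E[|\xi_t|\wedge m]\leq\sum_{z=1}^{2m}\sum_{x\in\Z}\P\big(A^{x,t}_0=0\neq A^{x+z,t}_0\big)=\sum_{z=1}^{2m}\P_z(\tau>t),
$$
and Lemma \ref{L:two}(i) applies.

(ii) The size $|\xi_t|$ jumps by $+1$ and by $-1$ at the same rate $|\xi_t|-\sum_{x,y\in\xi_t}p(y-x)$, so it is a time-changed simple random walk. By (i), there is a constant $C'$ such that a family of size less than $2m$ has size at most $m/2$ after time $\phi(C'm)$, with probability at least $1/2$. Hence the size leaves $(m/2,2m)$ in expected time at most $C\phi(m)$, whatever the shape of the family.

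Cut time into stages. A stage starts at a size $2^j$, $j\geq0$, and ends when the size leaves $(2^{j-1},2^{j+1})$. The size $2^j$ is reached with probability $2^{-j}$, and each stage starting at $2^j$ is the last such stage with probability at least $1/3$. Thus by (\ref{potter}),
$$
\E\zeta_k\leq\sum_{j:\,2^j<k}3\cdot2^{-j}\,C\phi(2^j)\leq C\phi(k)/k .
$$
The last claim is the gambler's ruin formula. \qed

\subsection{Convergence of the measure-valued process}\label{S:measure}

For $y\in\Z$ we have $F_t(y)-G_t(y)=M_t-y$. Put $D_t:=F_t(M_t)=G_t(M_t)$. Then the sum in (\ref{L1}) equals $2D_t$, and
\be\label{FM}
0\leq F_t(y)-(M_t-y)^+\leq D_t\qquad\mbox{for all }y\in\Z.
\ee

\noindent{\bf Proof of Theorem \ref{T:measure}(i).} We first show that
\be\label{fixed}
\E D_{u\phi(N)}=o(N)\qquad\mbox{for each }u\geq0.
\ee
Let $t=u\phi(N)$ and $R\in\N$. An {\em inversion} is a pair $x<y$ with $\eta_t(x)=0$ and $\eta_t(y)=1$. For $z\geq1$, duality gives
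$$
\sum_{x\in\Z}\P(\eta_t(x)=0,\eta_t(x+z)=1)=\E(A^{0,t}_0-A^{z,t}_0)^+=\E_z[(W_{t\wedge\tau})^-].
$$
By Lemma \ref{L:two}(ii), the number ${\cal I}$ of inversions in $(-RN,RN]$ has mean $o(N^2)$. Let $Q:=F_t(RN)+G_t(-RN)$. The window $(-RN,RN]$ contains at least $D_t-Q$ ones to the right of $M_t$ and at least $D_t-Q$ zeros at or to the left of $M_t$, unless $|M_t|\geq RN$, in which case $D_t\leq Q$. So $D_t\leq Q+\sqrt{\cal I}$. By (\ref{many}), $\E Q=\E(|S_t|-RN)^+$. Letting $N\to\infty$ and then $R\to\infty$ proves (\ref{fixed}).
\medskip

\noindent{\em Tightness.} Fix $\eps,\delta>0$, let $w:=\lceil\eps N\rceil$, and cover $[0,T\phi(N)]$ by consecutive blocks $[s,s+\delta\phi(N)]$. By Lemma \ref{L:max} and (\ref{half}), the probability that $F_t(M_s+w)\geq w$ for some $t$ in the block starting at $s$ is at most
$$
\frac1w\Big(\E D_s+\E(\bar S_{\delta\phi(N)}-w+1)^+\Big)\asto{N}\frac1\eps\E(|B_\delta|-\eps)^+ .
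$$
The same limit bounds the corresponding probability for $G_t(M_s-w)$. If neither event occurs, then throughout the block, $|M_t-M_s|<2w$ and $D_t\leq F_t(M_s+w)+3w<4w$. There are at most $T/\delta+1$ blocks, and $\E(|B_\delta|-\eps)^+=o(\delta)$ as $\delta\downarrow0$. This proves (\ref{L1}), as well as the tightness of $(M_{t\phi(N)}/N)_{t\geq0}$.
\medskip

\noindent{\em Finite-dimensional distributions.} Let $s=u\phi(N)$ and $t=u'\phi(N)$ with $u<u'$, and let $y\in\Z$. By (\ref{many}), $\E[F_t(M_s+y)|\Fi_s]$ differs from $\E(S_{t-s}-y)^+$ by at most $D_s$. So by (\ref{FM}),
$$
\Big|\E[(M_t-M_s-y)^+|\Fi_s]-\E(S_{t-s}-y)^+\Big|\leq D_s+\E[D_t|\Fi_s].
$$
This extends to $y\in\R$ by linear interpolation. Every $g\in C^2_c(\R)$ satisfies $g(x)=\int(x-y)^+g''(y){\rm d}y$. Hence (\ref{fixed}) gives $\E[g((M_t-M_s)/N)|\Fi_s]\to\E g(B_{u'-u})$ in $L^1$. The limiting increments are therefore independent and Gaussian, and $(M_{t\phi(N)}/N)_{t\geq0}$ converges to $B$.

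Finally, for $f\in C_c(\R)$, (\ref{L1}) shows that $\int f{\rm d}\mu^N_t-\int_{-\infty}^{M_{t\phi(N)}/N}f(x){\rm d}x$ tends to $0$ in probability, uniformly in $t\leq T$. This gives the convergence of $\mu^N$. \qed

\noindent{\bf Proof of Theorem \ref{T:measure}(ii).} We have $\P(\eta_t(x)=1)=\P(S_t\geq x)$. Taking expectations of $\int f{\rm d}\mu^N_1$ for $f\in C_c(\R)$ shows that $S_{t_N}/N$ converges weakly to $V$. Hence $V$ is infinitely divisible, and under $\P_0$, $(W_{ut_N}/N)_{u\leq1}$ converges weakly to a symmetric L\'evy process ${\cal L}$, whose L\'evy measure is the symmetrization of that of $V$ \cite[Chapter 15]{K02}.

Suppose that this measure has a point $b>0$ in its support. A symmetric L\'evy process stays in any given neighborhood of $0$ during $[0,1]$ with positive probability. Adding one jump of size close to $-b$, we see that with positive probability ${\cal L}$ stays within $b/10$ of $\{0,-b\}$ and ends near $-b$. So there is $\delta>0$ such that, for large $N$ and all integers $z\in[2bN/5,3bN/5]$,
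$$
\P_z(\tau>t_N,\ W_{t_N}\leq-bN/5)\geq2\delta .
$$
Choose $R$ with $\P(|S_{t_N}|>RN)\leq\delta$ for all $N$. With probability at least $\delta$, there are then at least $\lfloor bN/5\rfloor$ integers $|x|\leq(R+b)N$ with $A_0^{z,t_N}+x\leq0<A_0^{0,t_N}+x$. Sum over $z$ and use translation invariance. The expected number of inversions of $\eta_{t_N}$ in $[-(R+2b)N,(R+2b)N]$ is then at least $cN^2$. But this number divided by $N^2$ is bounded, and it tends to $0$ in probability because $\mu^N_1$ converges to $1_{\{x<V\}}{\rm d}x$. This is a contradiction.

Thus $V$ is Gaussian, with some variance $v>0$. The convergence criterion for infinitely divisible laws \cite[Theorem 15.14]{K02} gives $t_N\P(|X|>N)\to0$ and $t_N\E[X^2;|X|\leq N]/N^2\to v$. Hence $t_N/\phi(N)\to v$ and $\phi(x)\P(|X|>x)\to0$. It follows that $\phi$ is regularly varying with index $2$, so $\E|X|<\infty$ and $t_N/N\to\infty$. The law of large numbers now forces $\E X=0$. \qed

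\subsection{An upper bound on the number of misplaced voters}\label{S:upper}

The following estimate is the core of the paper.

\begin{proposition}\label{P:upper}
For all $T,\eps>0$ there are $C_1,N_1$ such that, for all $N\geq N_1$ and $m\geq1$,
$$
\P\Big(\sup_{t\leq T\phi(N)}F_t(M_t+\eps N)\geq m\Big)\leq\eps+\frac{C_1K_N}{m}.
$$
\end{proposition}

\begin{remark}{\rm
The difficulty is that the expected size of a family is conserved, so a first moment bound does not see that misplaced 1's die out. We use the following feedback. If the number of 1's beyond some level stays small, then families living there stay small, and so they die quickly. Any 1 beyond a slightly higher level must then have crossed the gap in a short time, which essentially requires one long jump. This halves the bound on the number of 1's. The gaps needed for successive halvings shrink geometrically.
}\end{remark}

We first make the step about small families precise. Let $(b_t)$ be an adapted process with $b_0\geq0$. Fix $u\geq0$ and $L\geq1$, and let $u_i:=(u-i\phi(L))^+$. Call a 1 at time $u$ {\em old} if, for each $0\leq i\leq16$, its ancestor at time $u_i$ lies in $(b_{u_i},\infty)$. Let $O_u$ be the number of old 1's.

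\begin{lemma}\label{L:old}
For all $m\geq1$, $\ \E\big[O_u;\,F_{u_i}(b_{u_i})\leq m\mbox{ for }0\leq i\leq16\big]\leq Cm(m/L)^4$.
\end{lemma}

\noindent{\bf Proof.} If $u_{16}=0$, then $O_u=0$. Otherwise, define sets $I_{16},\ldots,I_0$ in this order. Let $I_{16}$ be the set of 1's in $(b_{u_{16}},\infty)$ at time $u_{16}$, and let $I_i$ be the set of time $u_i$ descendants of $I_{i+1}$ in $(b_{u_i},\infty)$. At each step, replace the set by $\emptyset$ if it has more than $m$ points. By Lemma \ref{L:fam}(i), $\E|I_i|\leq C(m/L)^{1/4}\E|I_{i+1}|$. On the event in the statement no replacement occurs, and $|I_0|=O_u$. \qed

\noindent{\bf Proof of Proposition \ref{P:upper}.} Let $j_0$ be a large integer, to be chosen independently of $N$ and $m$. In this proof, $C$ depends only on $p(\cdot)$ and $T$. For $j\geq j_0$, put
$$
\rho_j:=2^{-j},\qquad m_j:=\rho_jN,\qquad s_j:=\phi(\rho_j^{1/2}N),\qquad w_j:=\rho_j^{1/4}N,\qquad x_j:=3\sum_{i=j_0}^{j-1}w_i .
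$$
We measure distances from the adapted curve
$$
\gamma_t:=\sup_{u\leq t}\big(M_u-v(t-u)\big),\qquad v:=j_0N/\phi(N).
$$
It satisfies $\gamma_t\geq M_t$, and $\gamma_t\geq\gamma_u-v(t-u)$ for $u\leq t$. Define the events
$$
\Ei_j:=\{F_t(\gamma_t+x_j)<m_j\mbox{ for all }t\leq T\phi(N)\}.
$$
We claim that if $j_0$ and $N$ are large, then for all $j\geq j_0$ with $m_j\geq1$,
\be\label{step}
\P(\Ei_{j_0}\cap\cdots\cap\Ei_j\cap\Ei_{j+1}^c)\leq C\rho_j+C\rho_{j_0}^{-1/2}\frac{K_N}{m_j}.
\ee

Fix such a $j$. By (\ref{potter}), we have $\rho_j\leq s_j/\phi(N)\leq C\rho_j^{3/4}$. In particular, $17vs_j\leq w_j$ if $j_0$ is large. Call the multiples of $s_j$ in $[0,T\phi(N)]$ {\em grid times}. There are at most $C\phi(N)/s_j\leq C/\rho_j$ of them. For each grid time $u$, we define two counts for $t\in[u,u+17s_j]$.
\begin{itemize}
\item $O^u_t$ is the number of time $t$ descendants of the old 1's at time $u$, where old refers to $b=\gamma+x_j$ and $L=\rho_j^{1/2}N$.
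\item $Z^u_t$ is the number of 1's at time $t$ whose ancestral line is in $(-\infty,\gamma_u+x_j]$ at time $u$ and visits $\Gamma_u:=(\gamma_u+x_j+2w_j,\infty)$ during $[u,t]$.
\end{itemize}
Let $t\leq T\phi(N)$, and let $u$ be the last grid time in $[0,t]$. Consider a 1 to the right of $\gamma_t+x_{j+1}$ at time $t$. If it is not counted by $O^u_t$, then at one of the grid times $u_0,\ldots,u_{16}$, say $u_i$, its ancestor is in $(-\infty,\gamma_{u_i}+x_j]$. Since $\gamma_t+x_{j+1}\geq\gamma_{u_i}+x_j+2w_j$, it is then counted by $Z^{u_i}_t$. So on $\Ei_{j+1}^c$, one of the processes $O^u$, $Z^u$ reaches $m_{j+1}/18$ for some grid time $u$.

We apply Lemma \ref{L:max} with $\Gamma=\Z$ from time $u$, and then Lemma \ref{L:old} with $m=m_j$. This gives
$$
\P\Big(\Ei_j,\ \sup_tO^u_t\geq m_{j+1}/18\Big)\leq\frac{Cm_j\rho_j^2}{m_{j+1}}\leq C\rho_j^2 .
$$
The sum over grid times is at most $C\rho_j$.

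For $Z^u$, we condition on $\Fi_u$ and may assume that $F_u(\gamma_u+x_i)<m_i$ for $j_0\leq i\leq j$. The half-line $(-\infty,\gamma_u]$ is at distance at least $2w_{j_0}$ from $\Gamma_u$. For $j_0<i\leq j$, the layer $(\gamma_u+x_{i-1},\gamma_u+x_i]$ contains fewer than $m_{i-1}$ ones and is at distance at least $2w_i$ from $\Gamma_u$. By (\ref{half}) and Markov's inequality, the sum in Lemma \ref{L:max} is at most
\be\label{layers}
\E(\bar S_{17s_j}-w_{j_0})^++\sum_{i=j_0+1}^j\frac{m_{i-1}}{w_i}\,\E(\bar S_{17s_j}-w_i)^+ .
\ee
For $j_0\leq i\leq j$ we have $N^{3/4}\leq w_i\leq N$, and by (\ref{potter}),
$$
\frac{s_j}{\phi(w_i)}\leq C\rho_j^{3/8}\qquad\mbox{and}\qquad\frac{s_j}{\phi(w_i)}\leq\rho_i^{-1/2}\frac{s_j}{\phi(N)}.
$$
So (\ref{FN}) applies when $j_0$ and $N$ are large, and gives
$$
\E(\bar S_{17s_j}-w_i)^+\leq C\rho_i^{-1/2}\frac{s_j}{\phi(N)}\big(K_N+N\rho_j^3\big).
$$
The weights $\rho_i^{-1/2}m_{i-1}/w_i=2\rho_i^{1/4}$ are summable. Hence (\ref{layers}) is at most $C\rho_{j_0}^{-1/2}(K_N+N\rho_j^3)s_j/\phi(N)$. Dividing by $m_{j+1}/18$ and summing over grid times gives $C\rho_{j_0}^{-1/2}(K_N/m_j+\rho_j^2)$. This proves (\ref{step}).

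Given $m\geq1$, let $J$ be the least $j\geq j_0$ with $m_j\leq m$. Summing (\ref{step}) over $j_0\leq j<J$ yields
$$
\P(\Ei_J^c)\leq\P(\Ei_{j_0}^c)+C\rho_{j_0}+C\rho_{j_0}^{-1/2}K_N/m .
$$
Since $F_t(\gamma_t)\leq D_t$, (\ref{L1}) shows that $\P(\Ei_{j_0}^c)\to0$ as $N\to\infty$. Next, $x_J\leq C\rho_{j_0}^{1/4}N$. Finally, by Theorem \ref{T:measure}(i), $\sup_{t\leq T\phi(N)}(\gamma_t-M_t)/N$ converges weakly to $\sup_{u\leq t\leq T}(B_u-B_t-j_0(t-u))$, which tends to $0$ almost surely as $j_0\to\infty$.

We can therefore fix $j_0$ so that, for large $N$, we have $\P(\Ei_{j_0}^c)+C\rho_{j_0}\leq\eps/2$, and with probability at least $1-\eps/2$, $\gamma_t+x_J\leq M_t+\eps N$ for all $t\leq T\phi(N)$. On the intersection of this last event with $\Ei_J$, we have $F_t(M_t+\eps N)<m$ for all $t\leq T\phi(N)$. \qed

\subsection{A lower bound}\label{S:lower}

Given $k=k_N$, let $\Lambda_N(a):=\phi(N)\Psi(aN)/k$. Since $r_t^{(k)}>y$ if and only if $F_t(y)\geq k$, the probability in Theorem \ref{T:crit} is
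$$
P_N(a):=\P\big(F_t(M_t+aN)<k\mbox{ for all }t\leq T\phi(N)\big).
$$

\begin{proposition}\label{P:lower}
If $k_N=o(N)$, $a,T>0$ and $0<\eps<1$, then
$$
P_N(a)\leq\exp\big(-(1-\eps)^2T\Lambda_N(a+2\eps)\big)+o(1).
$$
\end{proposition}

\noindent{\bf Proof.} Let $d:=(a+2\eps)N$ and $\lambda:=\Psi(d)$. We may assume that $\lambda>0$. The configuration $\eta_t$ is obtained from $1_{\{x\leq M_t\}}$ by moving finitely many 1's to the right. Hence arrows from a 1 into $(M_t+d,\infty)$ occur at rate
$$
\sum_y\eta_t(y)\P(y+X>M_t+d)\geq\sum_{i\geq0}\P(X>d+i)\geq\lambda .
$$
Using extra randomness, we thin these arrows to rate exactly $\lambda$. The retained arrows then form a Poisson process with respect to the enlarged filtration.

Wait for a retained arrow, say at time $u$ with tip $x$. Follow the descendants of $(x,u)$ until their number is $0$ or $k':=k+\lfloor\eps k\rfloor$, and call this a {\em trial}. Then wait for the next retained arrow, and repeat. Let $s:=\phi(\sqrt{kN})$, so that $\phi(k)=o(s)$ and $s=o(\phi(N))$. A trial {\em succeeds} if it lasts at most time $s$ and ends with $k'$ descendants, at most $\eps k$ of which lie to the left of $x-\eps N$.

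By the strong Markov property, the trials are i.i.d.\ up to translation, and the waiting times are independent of them and i.i.d.\ exponential with rate $\lambda$. By Lemma \ref{L:fam}(ii), Lemma \ref{L:max} and (\ref{pruitt}), the success probability $\kappa$ satisfies, for large $N$,
$$
\kappa\geq\frac1{k'}-\frac{C\phi(k)}{ks}-\frac{C_0s}{\eps k\,\phi(\eps N)}\geq\frac{1-\eps}k .
$$
Up to the first success, the total waiting time is exponential with rate $\lambda\kappa$. By Wald's identity, the total duration of the trials has mean $\E\zeta_{k'}/\kappa=O(\phi(k))=o(\phi(N))$. So a successful trial is completed by time $T\phi(N)$, except with probability at most $\exp(-\lambda\kappa(1-\eps)T\phi(N))+o(1)$.

At the end $t\leq u+s$ of a successful trial, at least $k$ ones lie to the right of $M_{u-}+(a+\eps)N$. By Theorem \ref{T:measure}(i), with probability tending to one, $|M_t-M_{u-}|\leq\eps N$ for all $u\leq t\leq T\phi(N)$ with $t-u\leq s$. On that event, $F_t(M_t+aN)\geq k$. \qed

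\subsection{Convergence of the boundaries}\label{S:bdry}

For $L\geq1$ we have $\phi(L)\Psi(L)\leq4\phi(\lfloor L\rfloor)\Psi(\lfloor L\rfloor)$. As $k_N$ is nondecreasing, (\ref{cond}) implies $K_N=o(k_N)$, and the assumption of Theorem \ref{T:crit} implies $K_N=O(k_N)$.
\medskip

\noindent{\bf Proof of Theorem \ref{T:k}.} By (\ref{FM}), we always have $r^{(k)}_t>M_t-k$. If (\ref{cond}) holds, then Proposition \ref{P:upper} with $m=k_N$ gives
\be\label{close}
\sup_{t\leq T\phi(N)}|r^{(k_N)}_t-M_t|/N\to0\quad\mbox{in probability},
\ee
and the convergence to $B$ follows from Theorem \ref{T:measure}(i).

Conversely, suppose that the rescaled $r^{(k_N)}$ converges to $B$. Any subsequential limit of the rescaled pair $(r^{(k_N)},M)$ consists of two standard Brownian motions, the first of which dominates the second. They must coincide, so (\ref{close}) holds and $P_N(1/2)\to1$. Proposition \ref{P:lower} with $\eps=1/4$ gives $\Lambda_N(1)\to0$, which is (\ref{cond}). \qed

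\noindent{\bf Proof of Corollary \ref{C:three}.} By Theorem \ref{T:k} and its reflection, the convergence is equivalent to $\phi(N)\E(|X|-N)^+\to0$. We have $\phi(N)\geq cN^{3/2}$ and $N\P(|X|>2N)\leq\E(|X|-N)^+$. So this condition implies $\P(|X|>x)=o(x^{-5/2})$, and hence finite variance. It is therefore equivalent to $N^2\E(|X|-N)^+\to0$, which in turn is equivalent to $x^3\P(|X|>x)\to0$. \qed

\noindent{\bf Proof of Theorem \ref{T:crit}.} Write $k=k_N$ and $\rho:=k/N\to0$. The functions $\Lambda_N$ are convex. Since $K_N=O(k)$, they are uniformly bounded on compact subsets of $(0,\infty)$, and hence uniformly Lipschitz near $a$. In view of Proposition \ref{P:lower}, it suffices to show that for $0<\eps<(a\wedge1)/10$,
\be\label{goal}
P_N(a)\geq\exp\Big(-\frac{T\Lambda_N(a-7\eps)}{1-\eps}\Big)-3\eps-o(1).
\ee
Constants may now depend on $\eps$, $T$ and the sequence $(k_N)$. Let $s:=\phi(\rho^{1/2}N)$ and $s':=\phi(\rho^{1/4}N)$. By (\ref{potter}),
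$$
\rho\leq s/\phi(N)\leq C\rho^{3/4},\qquad s'/\phi(N)\leq C\rho^{3/8},\qquad s=o(s').
$$
Let $\Gi_u\in\Fi_u$ be the event that $F_t(M_t+\eps N)\leq C_2k$ and $|M_t-M_{t'}|\leq\eps N$ for all $t,t'\leq u$ with $|t-t'|\leq s'$. Put $\Gi:=\Gi_{T\phi(N)}$. By Proposition \ref{P:upper} and Theorem \ref{T:measure}(i), we can fix $C_2\geq1$ so that $\P(\Gi)\geq1-3\eps$ for large $N$.

Fix $u\leq T\phi(N)$, and define old 1's with $b=M+\eps N$ and $L=\rho^{1/2}N$. On $\Gi_u$, consider a 1 to the right of $M_u+4\eps N$ at time $u$. If it is not old, then for some $i\leq16$ it lies to the right of $M_{u_i}+3\eps N$, while its ancestor at time $u_i$ is in $(-\infty,M_{u_i}+\eps N]$. By Lemma \ref{L:old}, (\ref{many}), (\ref{half}) and (\ref{FN}),
\be\label{left}
\E[F_u(M_u+4\eps N);\Gi_u]\leq Ck\rho^2+17\,\E(\bar S_{16s}-\eps N)^+\leq\frac{Cks}{\phi(N)}.
\ee
Now let $u$ range over the multiples of $s'$ in $[0,T\phi(N)]$. By Lemma \ref{L:max} and (\ref{left}), the following event has probability at most $Cs/s'=o(1)$: $\Gi$ holds, and for some such $u$, the 1's to the right of $M_u+4\eps N$ at time $u$ have at least $\eps k$ descendants at some time in $[u,u+s']$.

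Let $\Hi_u$ be the event that at some time $t\in[u,u+s']$, at least $(1-\eps)k$ sites have an ancestral line that is in $(-\infty,M_u+4\eps N]$ at time $u$ and visits $(M_u+(a-\eps)N,\infty)$ during $[u,t]$. On $\Gi$, and outside the event of the previous paragraph, $F_t(M_t+aN)\geq k$ for some $t\leq T\phi(N)$ implies that some $\Hi_u$ occurs. Thus
\be\label{red}
P_N(a)\geq\P(\mbox{no }\Hi_u\mbox{ occurs})-3\eps-o(1).
\ee
The event $\Hi_u$ is a fixed function of the arrows in $(u,u+s']$, shifted by the $\Fi_u$-measurable integer $M_u$. So the events $\Hi_u$ are independent and equally likely. We apply Lemma \ref{L:max}, (\ref{half}), and Lemma \ref{L:FN} with $b=(a-7\eps)N$ and $h=\eps N/18$, to get
$$
(1-\eps)k\,\P(\Hi_0)\leq s'\Psi((a-7\eps)N)+\frac{Cs'}{\phi(N)}\big(\rho^{3/8}K_N+N\rho^3\big)=\frac{ks'}{\phi(N)}\big(\Lambda_N(a-7\eps)+o(1)\big).
$$
There are at most $T\phi(N)/s'+1$ values of $u$, so (\ref{goal}) follows from (\ref{red}). \qed

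\subsection{Tightness of the interface size}\label{S:size}

\noindent{\bf Proof of Theorem \ref{T:size}.} By \cite[Theorems 1.1 and 1.2]{BMV07}, tightness holds if $\E X^2<\infty$, and fails if $\E|X|=\infty$. So assume that $\E|X|<\infty=\E X^2$, and suppose that $\{r_t-l_t\}_{t\geq0}$ is tight.

Modulo translations, $(\eta_t)$ is a countable Markov chain. From every state it can reach the Heaviside state, by repeatedly flipping the leftmost 0. Only finitely many states have a given interface size. Tightness therefore makes the Heaviside state positive recurrent, as observed in \cite{CD95}. For $d\geq2$, the chain jumps from $\eta_0$ to $\eta_0+1_{\{d\}}$ at rate $\P(X\geq d)$. Let $R_d$ be the time needed to reach the Heaviside state from there. Then
\be\label{ret}
\sum_{d\geq2}\P(X\geq d)\,\E R_d<\infty.
\ee

We bound $\E R_d$ from below. Let $z:=\lfloor d/2\rfloor$ and $t:=\phi(z)/4$. Since $W$ is symmetric, truncation at $z$ and Doob's inequality give
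\be\label{stay}
\P_0\Big(\sup_{u\leq t}|W_u|\geq z\Big)\leq\frac{2t}{\phi(z)}=\frac12 .
\ee
Let $Z$ be the number of sites $x$ such that $A_0^{x,t}=d$ and $0<A^{x,t}_u-A^{x-z,t}_u<2z$ for all $u\leq t$. For such an $x$, the line $A^{x-z,t}$ starts in $(0,d)$. In the model started from $\eta_0+1_{\{d\}}$, it thus carries a 0 that stays to the left of a 1 throughout $[0,t]$. Hence $Z>0$ implies $R_d>t$.

By translation invariance and (\ref{stay}), $\E Z\geq1/2$. Moreover, $\E Z^2\leq\E|\xi_t|^2=\sum_y\P_y(\tau\leq t)$, which is the expected number of sites visited by $W$ up to time $t$. Restart $W$ each time it has moved a distance of at least $z$. By (\ref{stay}), it is restarted at least $i$ times with probability at most $2^{-i}$, so $\E Z^2\leq4z$. The Cauchy--Schwarz inequality gives $\P(Z>0)\geq1/(16z)$. Writing $U(d):=\E[X^2\wedge d^2]$, we obtain
$$
\E R_d\geq\frac{\phi(z)}{64z}\geq\frac{d}{192\,U(d)}.
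$$

Insert this into (\ref{ret}) and its reflection. Since $U(d)-U(d-1)=(2d-1)\P(|X|\geq d)$, we find that
$$
\sum_{d\geq2}\frac{U(d)-U(d-1)}{U(d)}<\infty .
$$
But the sum over $n<d\leq n'$ is at least $1-U(n)/U(n')$, which tends to $1$ as $n'\to\infty$ because $\E X^2=\infty$. This is a contradiction. \qed

\end{document}
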